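\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\begin{document}

\title[Lagrangian phase transitions are generic]{Lagrangian phase
transitions are generic for one-dimensional, boundary driven lattice
gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a lattice gas on an interval, with diffusivity $D$, mobility
$\sigma$ and no bulk field, in contact with reservoirs at two
different densities. Denote by $V$ its quasi-potential. A Lagrangian
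phase transition occurs when a profile is produced by two optimal
trajectories with different final momenta, so that $V$ is not
differentiable there. We prove that, whatever the reservoirs, the
pairs $(D,\sigma)$ with such a transition contain an open and dense
set in the $C^1$ topology. This remains true if the equilibrium free
energy is prescribed. In particular, a minimum of the mobility or of
the compressibility is not needed: transitions occur, under
arbitrarily weak driving, for gradient exclusion processes whose jump
rates are arbitrarily close to those of the symmetric simple exclusion
process.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec0}

The quasi-potential is the counterpart of the free energy for a
non-equilibrium steady state, see the review \cite{BDGJL2015}. For a
lattice gas in equilibrium with a strictly convex free energy, it is a
smooth local functional of the density. Out of equilibrium it is
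non-local, and it may fail to be differentiable. This failure was
found by Graham and T\'el \cite{GT} for finite-dimensional diffusions,
and was named a Lagrangian phase transition in \cite{BDGJL2010}.

We consider lattice gases on $[0,1]$ driven only by their boundaries.
The density $u$ typically evolves according to
\begin{equation}
\label{1-01}
\partial_t u \,=\, \nabla \big( D(u)\, \nabla u\big)\;, \qquad
u(t,0)\,=\,\alpha\;, \quad u(t,1)\,=\,\beta\;,
\end{equation}
where $\alpha<\beta$ are the densities of the reservoirs. In the
macroscopic fluctuation theory \cite{BDGJL2002, BDGJL2015}, a
trajectory $u$ carried by a current $j$ has cost
\begin{equation*}
\int_0^T dt \int_0^1 \frac{[\, j + D(u)\nabla u\,]^2}{4\,\sigma(u)}\; dx\;.
\end{equation*}
The quasi-potential $V(\gamma)$ is the least cost of reaching a
profile $\gamma$ from the stationary solution of \eqref{1-01}. The
question examined here is for which coefficients $(D,\sigma)$ it is
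singular.

For the symmetric simple exclusion process, $V$ was computed by
Derrida, Lebowitz and Speer \cite{DLS2002} and derived from the
dynamics in \cite{BDGJL2003}. It has no transition. In the presence of
a strong bulk field, transitions were proved to occur in
\cite{BDGJL2010, BDGJL2011}. Without a field, Bunin, Kafri and
Podolsky \cite{BKP2012, BKP2013} found them in a solvable continuum
model, $D=1$, $\sigma(\rho)=1+\rho^2$, and numerically in a boundary
driven Ising model. In both examples the mobility has an interior
minimum, and the singularity was attributed to a sufficiently deep
minimum. In their review \cite{BK2015}, Baek and Kafri leave open the
problem of finding the condition on $D$ and $\sigma$ which gives rise
to these singularities.

We show that, in the $C^1$ topology, no condition is needed for a
generic model. For every $\alpha<\beta$, the lattice gases without
transitions form a nowhere dense set. Hence the transition requires no
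minimum, no symmetry, no strong driving, and no particular
thermodynamics. Moreover, no condition which is stable under
$C^1$-small changes of the coefficients can exclude it. The exponent
$1$ cannot be replaced by $2$: at constant diffusivity, all mobilities
$C^2$-close to $\rho(1-\rho)$ are free of transitions.

The method comes from the dynamical derivation of the quasi-potential
of the exclusion process, carried out in \cite{BDGJL2003} and, for
weak contacts, by Bouley, Erignoux and Landim \cite{BEL}. There the
momentum is written as the difference between the chemical potentials
of the density and of an auxiliary increasing profile $F$. The
Hamilton-Jacobi equation and the optimal trajectory are then analysed
through $F$. For a general lattice gas, $F$ is not explicit and its
evolution is not autonomous. It still exists, and it satisfies a
parabolic equation whose estimates do not depend on the density. With
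the Hamilton-Jacobi equation, this suffices to locate a profile whose
optimal trajectory is almost at rest near one point. An arbitrarily
small change of the coefficients then makes it profitable to nucleate
a droplet at that point.

Two limitations should be stated. We do not give a test which decides
the question for each individual pair $(D,\sigma)$. Also, as in
\cite{BDGJL2011, BEL}, our theorems concern the variational problem
which defines $V$. The dynamical large deviations behind it are proved
for several gradient exclusion processes in \cite{BDGJL2003, FLM,
BL2024}, the last reference dealing with weak contacts. The
identification of $V$ with the rate function of the steady state is
proved, for particular jump rates, in \cite{BG2004, F2009}. We neither
use nor extend these probabilistic results.

\section{Notation and Results}
\label{sec1}

\smallskip\noindent{\bf The model.} Fix throughout
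$0<\alpha<\beta<1$. A \emph{lattice gas} is a pair $\mf m=(D,\sigma)$
such that $D(\rho)$ and
$\hat\sigma(\rho) = \sigma(\rho)/[\rho(1-\rho)]$ are smooth and
strictly positive on $[0,1]$. The $C^1$ topology is the one of the
pair $(D,\hat\sigma)$. Let
\begin{equation*}
P(\rho) \,=\, \int_0^\rho D(r)\, dr\;, \qquad
\mu(\rho) \,=\, \int_{1/2}^\rho \frac{D(r)}{\sigma(r)}\, dr\;, \qquad
f(\rho) \,=\, \int_{1/2}^\rho \mu(r)\, dr\;.
\end{equation*}
Thus $\mu$ is the chemical potential, $f$ the equilibrium free energy
and $\sigma/D$ the compressibility. The stationary profile $\bar\rho$
is the one for which $P(\bar\rho)$ is affine. Put
$\bar\varphi = \mu(\bar\rho)$.

We say that $\mf m$ is $\Lambda$-bounded if
$\Lambda^{-1}\le D, \hat\sigma\le \Lambda$ and
$|D'|, |\hat\sigma'|\le \Lambda$. A constant is \emph{universal} if it
depends only on $\alpha$, $\beta$, $\Lambda$. A sequence $\mf m_n$
converges \emph{boundedly} to $\mf m$ if all its terms are
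$\Lambda$-bounded for one $\Lambda$ and $(D_n,\hat\sigma_n)$ converges
uniformly to $(D,\hat\sigma)$.

Denote by $\<\,\cdot\,,\,\cdot\,\>$ the scalar product of
$L^2([0,1])$, and by $\Vert\cdot\Vert_{-1}$ the norm dual to
$\Vert \nabla g\Vert_2$, $g\in H^1_0$. Let $\mc M$ be the set of
measurable profiles $\gamma\colon [0,1]\to[0,1]$. Let $\mc P$ be the
set of H\"older continuous profiles with values in $(0,1)$ such that
$\gamma(0)=\alpha$, $\gamma(1)=\beta$. For a function $v(t,x)$, $v_t$
stands for $v(t,\cdot)$, and derivatives are written $\partial_t$,
$\nabla$, $\Delta$.

\smallskip\noindent{\bf The quasi-potential.} A \emph{trajectory} on
$[0,T]$ is a function $u\in C([0,T];L^2)\cap L^2(0,T;H^1)$ with values
in $[0,1]$, boundary values $\alpha$, $\beta$, and finite energy,
$\iint (\nabla u)^2/\sigma(u)<\infty$. With the convention $0/0=0$, let
\begin{equation*}
\mc L(\rho,p,j) \,=\, \frac{[\,j+D(\rho)\,p\,]^2}{4\,\sigma(\rho)}\;,
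\qquad
I_{[0,T]}(u) \,=\, \inf_j \int_0^T\!\!\int_0^1 \mc L(u,\nabla u,j)\; dx\, dt\;,
\end{equation*}
where $j$ runs over the square integrable currents such that
$\partial_t u+\nabla j=0$. Set
\begin{equation*}
V(\gamma) \;=\; \inf_{T>0}\; \inf\big\{\, I_{[0,T]}(u) \,:\,
u_0=\bar\rho\,,\; u_T=\gamma \,\big\}\;.
\end{equation*}

\smallskip\noindent{\bf Optimal histories.} It is convenient to
reverse time. A \emph{history} of $\gamma$ on $[0,T]$ is a pair
$(v,E)$, where $v$ is a trajectory, $\sigma(v)E^2$ is integrable, and
\begin{equation}
\label{2-01}
\partial_t v \,=\, \nabla j\;, \qquad
j \,=\, \nabla P(v) \,-\, 2\,\sigma(v)\,E\;, \qquad v_0\,=\,\gamma\;.
\end{equation}
We call $E$ the field. The cost of the history is
$A_T(v,E) = \int_0^T\!\int_0^1 \mc L(v,\nabla v,j)$. Thus $V(\gamma)$
is the infimum of the costs of the histories which go from $\gamma$ to
$\bar\rho$. By concatenation, every history satisfies
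\begin{equation}
\label{2-02}
V(\gamma) \;\le\; A_T(v,E) \,+\, V(v_T)\;.
\end{equation}
A history on $[0,\infty)$ is \emph{optimal} if its field is bounded
and \eqref{2-02} is an equality for all $T$.

\smallskip\noindent{\bf Main results.} The first result provides the
auxiliary function. H\"older spaces are understood in the parabolic
sense.

\begin{theorem}
\label{t01}
Every $\gamma\in\mc P$ has an optimal history. If $(v,E)$ is any
optimal history of $\gamma$, then $E=\nabla\varphi$, where
\begin{equation}
\label{2-03}
\partial_t\varphi \,+\, D(v)\,\Delta\varphi \,+\,
\sigma'(v)\,(\nabla\varphi)^2 \,=\, 0\;, \qquad
\varphi(t,0)=\mu(\alpha)\;,\;\; \varphi(t,1)=\mu(\beta)\;.
\end{equation}
There are universal constants $c_0$, $K$, $\theta>0$ such that
$c_0\le\nabla\varphi\le K$ and the $C^\theta$ norm of $\nabla\varphi$
on $[0,\infty)\times[0,1]$ is universally bounded. Moreover, for each
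$w\in C^\infty_c((0,1))$,
\begin{equation}
\label{2-04}
V(\gamma+\epsilon w) \;\le\; V(\gamma) \,+\,
\epsilon\,\<\,\mu(\gamma)-\varphi_0\,,\,w\,\> \,+\, O(\epsilon^2)\;.
\end{equation}
\end{theorem}

We may therefore denote optimal histories by $(v,\varphi)$.

\begin{definition}
\label{d01}
A lattice gas has a \emph{Lagrangian phase transition} if some
$\gamma\in\mc P$ has two optimal histories $(v,\varphi)$,
$(v',\varphi')$ with $\varphi_0\ne\varphi'_0$.
\end{definition}

In this case $V$ has a corner at $\gamma$. Indeed, choose $w$ with
$\<\varphi_0-\varphi'_0,w\>>0$, and apply \eqref{2-04} to $\varphi$
with $\epsilon$ and to $\varphi'$ with $-\epsilon$. For some $c>0$ and
all small $\epsilon>0$,
\begin{equation}
\label{2-05}
V(\gamma+\epsilon w) \,+\, V(\gamma-\epsilon w) \,-\, 2\,V(\gamma)
\;\le\; -\,c\,\epsilon\;.
\end{equation}

\begin{theorem}
\label{t02}
Let $(D,\sigma)$ be a lattice gas without Lagrangian phase
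transitions. Fix $\eta>0$ and $\iota\in\{0,1\}$. There exists a smooth
function $a\colon[0,1]\to[1,1+\eta]$, with $0\le a'\le\eta$, such that
every lattice gas in a $C^1$-neighborhood of $(a^\iota D\,,\,a\sigma)$
has a Lagrangian phase transition.

Consequently, the lattice gases with a Lagrangian phase transition
contain an open and dense set in the $C^1$ topology. The same holds
among the lattice gases with a prescribed free energy, and among those
with a prescribed diffusivity.
\end{theorem}

The second assertion follows from the first. A non-empty open set
either consists of lattice gases with a transition, or contains one
without. In the latter case it contains an open set of lattice gases
with a transition. The choice $\iota=1$ preserves $f$, and the choice
$\iota=0$ preserves $D$.

An exclusion process whose rates are of gradient type and reversible
for the Bernoulli measures has coefficients
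$D(\rho)=E_\rho[c]$, $\sigma(\rho)=\rho(1-\rho)D(\rho)$, where
$E_\rho[c]$ is the mean exchange rate under the Bernoulli measure of
density $\rho$, see \cite{Sp}.

\begin{corollary}
\label{t03}
For all $0<\alpha<\beta<1$ and $\eta>0$, there exists a
nearest-neighbor, translation invariant, gradient exclusion process,
reversible for the Bernoulli measures, with the following properties.
Its exchange rates have finite range and belong to $[1,1+\eta]$. Its
mobility has exactly one critical point, a maximum. Its
quasi-potential satisfies \eqref{2-05} at some $\gamma\in\mc P$.
\end{corollary}

\begin{remark}
\label{rm1}
Suppose that $D$ is constant and $\sigma$ is concave. Then $\mc L$ is
jointly convex. Since waiting at $\bar\rho$ costs nothing, any two
histories which end at $\bar\rho$ can be given the same duration, and
$V$ is convex. By \eqref{2-05}, there is no transition. This covers
the simple exclusion process and, at constant diffusivity, a
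$C^2$-neighborhood of it. Thus Theorem \ref{t02} is false in the $C^2$
topology.
\end{remark}

Section \ref{sec2} gives the idea of the proof. Section \ref{sec3}
collects the properties of the cost which are needed later. Theorem
\ref{t01} is proved in Section \ref{sec4}, and Theorem \ref{t02} and
Corollary \ref{t03} in Section \ref{sec5}. The facts on parabolic
equations used along the way are in Appendix \ref{secA}.

\section{Sketch of the proof of Theorem \ref{t02}}
\label{sec2}

This section is heuristic. Following \cite{BDGJL2003, BEL}, write the
momentum $\delta V/\delta\gamma$ as $\mu(\gamma)-\varphi$, with
$\varphi=\mu(F)$. The Hamilton-Jacobi equation becomes
\begin{equation}
\label{3-01}
\<\,\sigma(\gamma)\,,\,(\nabla\varphi)^2\,\> \;=\;
\<\,\nabla P(\gamma)\,,\,\nabla\varphi\,\>\;,
\end{equation}
and Hamilton's equations become \eqref{2-01}, with $E=\nabla\varphi$,
and \eqref{2-03}. For the simple exclusion process, $F$ solves
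$\Delta F=(\gamma-F)(\nabla F)^2/\sigma(F)$, which is equivalent to
\begin{equation}
\label{3-02}
\Delta\varphi \;=\; (\nabla\varphi)^2\,(\gamma+F-1)\;.
\end{equation}
Inserting \eqref{3-02} in \eqref{2-03} gives $\partial_tF=\Delta F$,
the autonomous equation on which \cite{BDGJL2003, BEL} rest. In
general we only have \eqref{2-03}, but this equation obeys a maximum
principle.

Assume that $\gamma$ is constant, equal to $r$, near a point $x_0$. By
\eqref{2-01}, the optimal history leaves the level $r$ with velocity
$-2\sigma(r)\Delta\varphi_0(x_0)$. In view of \eqref{3-02}, for the
simple exclusion process this velocity changes sign where $F=1-r$. For
a general lattice gas, \eqref{3-01} shows that $\Delta\varphi_0$ takes
positive values when $r$ is close to $1$, and negative ones when $r$
is close to $0$. If there are no transitions, $\varphi_0$ depends
continuously on $\gamma$. We may then find a plateau which sinks as
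slowly as we wish.

Multiply the mobility by a function $a$ which equals $1$ up to a level
slightly above $r$, and then grows with slope $\eta$. Raising the
density by $h$ in a box of width $\ell$ and duration $\ell^2$ costs
$h^2\ell$. Since the current does not vanish, it saves
$\eta h\ell^3$. The saving wins if $h=\lambda\ell^2$ with $\lambda$
small, provided the plateau sinks at a speed less than $\lambda$.

So, for the perturbed gas, optimal histories of this profile overshoot
the level where $a$ starts to grow. Those of a lower plateau stay
below that level. None can just touch it, since below it the density
decreases. This is incompatible with a continuous dependence of the
momentum on the profile.

\section{The dynamical rate function}
\label{sec3}

In Sections \ref{sec3} and \ref{sec4}, the constants $C$ are universal
unless stated otherwise. The first lemma allows us to work with
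bounded fields.

\begin{lemma}
\label{l01}
Let $(v,E)$ be a history on $[0,T]$ with current $j$. There are
histories $(v^n,E^n)$, with $E^n$ bounded and $v^n$ bounded away from
$0$ and $1$, such that $v^n\to v$ in $C([0,T];L^2)\cap L^2(0,T;H^1)$,
$j^n\to j$ in $L^2$, and both $A_T(v^n,E^n)$ and
$\iint\sigma(v^n)(E^n)^2$ converge to the corresponding quantities for
$(v,E)$.
\end{lemma}

\begin{proof}
Replace $(v,j)$ by
$(1-\epsilon)(v,j)+\epsilon(\bar\rho,-\nabla P(\bar\rho))$. As
$\rho(1-\rho)$ is concave, the new mobility is at least
$C^{-1}[\sigma(v)+\epsilon]$ for $\epsilon\le1/2$. The two integrands
are therefore bounded by $C+C[\,j^2+(\nabla v)^2]/\sigma(v)$, which is
integrable. By dominated convergence, we may assume that $v$ is
bounded away from $0$ and $1$.

Apply now the heat flow with boundary values $\alpha$, $\beta$ to
$v_t$, and the Neumann heat flow to $j_t$, both for a short time. Then
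mollify in $t$, after extending $v$ as a constant in time and $j$ by
$0$ outside $[0,T]$. These operations preserve the equation
$\partial_tv=\nabla j$, the boundary values and the bounds on $v$.
They make $\nabla v$ and $j$ bounded, and they converge to the
identity in the stated norms.
\end{proof}

Let $\mc W_T$ be the set of functions $G$ on $[0,T]\times[0,1]$ with
$G$, $\partial_tG$, $\Delta G$ square integrable and boundary values
$\mu(\alpha)$, $\mu(\beta)$. For a function $g$ of $x$, set
$\mc F(\gamma,g) = \int_0^1 \{f(\gamma)-g\,\gamma\}\,dx$ and
\begin{equation*}
\mc H(\gamma,g) \,=\, \<\sigma(\gamma),(\nabla g)^2\> +
\<P(\gamma),\Delta g\> - P(\beta)\nabla g(1) + P(\alpha)\nabla g(0)\;.
\end{equation*}
If $\gamma\in H^1$ has boundary values $\alpha$, $\beta$, then
$\mc H(\gamma,g)=\<\sigma(\gamma),(\nabla g)^2\>-
\<\nabla P(\gamma),\nabla g\>$. This is the Hamiltonian at momentum
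$\mu(\gamma)-g$.

\begin{lemma}
\label{l02}
For every history on $[0,T]$ and every $G\in\mc W_T$,
\begin{equation}
\label{4-01}
\begin{aligned}
A_T(v,E) \;&=\; \mc F(v_0,G_0)\,-\,\mc F(v_T,G_T) \\
&+\; \int_0^T \Big\{ \<\sigma(v_t),(E_t-\nabla G_t)^2\>
\,-\,\mc H(v_t,G_t)\,-\,\<v_t,\partial_tG_t\> \Big\}\,dt\;.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{l01}, we may assume that $v$ is bounded away from $0$
and $1$. Since $\mu(v)-G$ vanishes at the boundary,
\begin{equation*}
-\,\frac{d}{dt}\,\mc F(v_t,G_t) \;=\;
\big\<\,\nabla\mu(v)-\nabla G\,,\,\nabla P(v)-2\sigma(v)E\,\big\>
\,+\,\<v,\partial_tG\>\;.
\end{equation*}
On the other hand, $\mc L=[\nabla P(v)-\sigma(v)E]^2/\sigma(v)$ and
$\nabla\mu(v)=\nabla P(v)/\sigma(v)$. Subtracting gives \eqref{4-01}.
\end{proof}

Let $S(\gamma)=\mc F(\gamma,\bar\varphi)-\mc F(\bar\rho,\bar\varphi)$
be the local equilibrium free energy. It is non-negative, bounded and
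continuous on $\mc M$ for the $L^2$ norm. Define
\begin{equation*}
V_T(\gamma)\,=\,\inf\big\{A_T(v,E)+S(v_T)\big\}\;,\qquad
R_T\,=\,V_T-S\;,\qquad R\,=\,V-S\;,
\end{equation*}
where the infimum is over the histories of $\gamma$ on $[0,T]$. By
\eqref{4-01} with $G=\bar\varphi$,
\begin{equation}
\label{4-02}
A_T(v,E)+S(v_T)\;=\;S(\gamma)+\int_0^T \mc C(v_t,E_t)\,dt\;,
\end{equation}
where $\mc C(\gamma,E)=\<\sigma(\gamma),(E-\nabla\bar\varphi)^2\>-
\mc H(\gamma,\bar\varphi)$. The functions $\nabla\bar\varphi$ and
$\Delta\bar\varphi$ are universally bounded. Hence, on bounded fields,
$\mc C$ is Lipschitz continuous in $(\gamma,E)$ for the $L^2$ norms.

\begin{lemma}
\label{l03}
Every history satisfies
$\int_0^T\Vert v_t-\bar\rho\Vert^2_{H^1}\,dt\le C[1+A_T(v,E)]$. If
$\gamma-\bar\rho\in H^1_0$ has norm less than $1/C$, then $\gamma$ has
a history on $[0,1]$ which ends at $\bar\rho$ and costs at most
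$C\Vert\gamma-\bar\rho\Vert_{H^1}^2$.
\end{lemma}

\begin{proof}
Let $q=P(v)-P(\bar\rho)\in H^1_0$ and
$B(v)=\int_0^1\!\int_{\bar\rho}^{v}[P(r)-P(\bar\rho)]\,dr\,dx$, so
that $0\le B\le C$. Since $\nabla P(\bar\rho)$ is constant,
\begin{equation*}
\frac{d}{dt}B(v_t)\;=\;\Vert\nabla q\Vert_2^2\,-\,
\<\,\nabla q\,,\,j+\nabla P(v)\,\>\;\ge\;
\frac12\,\Vert\nabla q\Vert_2^2\,-\,C\int_0^1\mc L\,dx\;.
\end{equation*}
The first claim follows because
$\Vert v-\bar\rho\Vert_{H^1}\le C\Vert\nabla q\Vert_2$. For the
second, let $w=\gamma-\bar\rho$ and take $v_t=\gamma-tw$,
$j=-\nabla P(\bar\rho)-\int_0^xw$.
\end{proof}

\section{The Euler-Lagrange equation}
\label{sec4}

By Lemma \ref{lA1}, a profile $\gamma\in\mc M$ and a bounded field $E$
determine a unique history $(v,E)$. For $g\in H^1$ with boundary
values $\mu(\alpha)$, $\mu(\beta)$, let
\begin{equation*}
J_g(\gamma,E)\;=\;\int_0^T\mc C(v_t,E_t)\,dt\,-\,
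\<\,g-\bar\varphi\,,\,v_T\,\>\;.
\end{equation*}
The \emph{adjoint state} is the solution $\varphi\in\mc W_T$, given by
Lemma \ref{lA2}, of the linear equation
\begin{equation}
\label{5-01}
\partial_t\varphi\,+\,D(v)\,\Delta\varphi\,+\,
\sigma'(v)\,(2E\,\nabla\varphi-E^2)\,=\,0\;,\qquad \varphi_T=g\;.
\end{equation}

\begin{lemma}
\label{l04}
{\rm (a)} For every bounded $\tilde E$, the derivative of
$J_g(\gamma,E+\epsilon\tilde E)$ at $\epsilon=0$ is
$2\iint\sigma(v)\,(E-\nabla\varphi)\,\tilde E$.

{\rm (b)} For $\gamma'\in\mc M$,
$J_g(\gamma',E)-J_g(\gamma,E)=-\<G_0-\bar\varphi,\gamma'-\gamma\>$,
where $G_0$ is bounded in $H^1$ uniformly in $\gamma'$, and converges
to $\varphi_0$ in $H^1$ as $\gamma'\to\gamma$ in $L^2$.
\end{lemma}

\begin{proof}
Let $(v',E')$ be a history of $\gamma'$ with bounded field. Let $G$
solve \eqref{5-01} with $D(v)$ and $\sigma'(v)$ replaced by the means
of $D$ and $\sigma'$ between $v$ and $v'$. Apply \eqref{4-01}, with
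this $G$, to both histories, and subtract. By the choice of $G$, the
terms which contain the factor $v'-v$ cancel, and
\begin{equation*}
J_g(\gamma',E')-J_g(\gamma,E)\;=\;
-\,\<G_0-\bar\varphi,\gamma'-\gamma\>\,+\,
\iint\sigma(v')\,\big[(E'-\nabla G)^2-(E-\nabla G)^2\big]\;.
\end{equation*}
When $\gamma'\to\gamma$ in $L^2$ and $E'\to E$ uniformly, $v'\to v$ in
$L^2$ by Lemma \ref{lA1}. Hence $G\to\varphi$ in $C([0,T];H^1)$ by
Lemma \ref{lA2}. Both claims follow.
\end{proof}

The next estimate does not depend on the density. It is obtained by
Kruzhkov's doubling of the space variable \cite{Kr}. Fix a universal
$M>0$ with $MD\ge\max|\sigma'|$. Let $\omega(r)=M^{-1}\log(1+kr)$,
where $k$ is universal and so large that
$\omega(1)\ge\Vert\nabla\bar\varphi\Vert_\infty$. Then
$\omega''=-M(\omega')^2$ and, by concavity, $\bar\varphi$ has modulus
of continuity $\omega$. Set $K=\omega'(0)$.

\begin{lemma}
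\label{l05}
Assume that $g$ is non-decreasing with modulus $\omega$, and that $E$
is the truncation of $\nabla\varphi$ at the levels $\pm K'$, for some
$K'\ge K$. Then each $\varphi_t$ has modulus $\omega$. In particular,
$|\nabla\varphi|\le K$, $E=\nabla\varphi$, and \eqref{2-03} holds. If
$T\ge1$, then on $[0,T-1]\times[0,1]$ we have $\nabla\varphi\ge c_0$
and $\Vert\nabla\varphi\Vert_{C^\theta}\le C$, with universal $c_0$,
$\theta>0$.
\end{lemma}

\begin{proof}
By Lemmata \ref{lA1} and \ref{lA2}, $v$ and $\nabla\varphi$ are
locally H\"older continuous for $0<t<T$. Hence $\varphi$ is a
classical solution in the interior. The assumption on $E$ gives
$0\le2E\nabla\varphi-E^2\le(\nabla\varphi)^2$.

Fix $t_0$, $\epsilon>0$. Suppose that
\begin{equation*}
\varphi(t,x)-\varphi(t,y)-\omega(|x-y|)-\epsilon(T-t)
\end{equation*}
has a positive maximum on $[t_0,T]\times[0,1]^2$, attained at
$(t,x,y)$. Then $t<T$ and $x\ne y$, so that
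$\partial_t\varphi(t,x)-\partial_t\varphi(t,y)\le-\epsilon$. If $x$ is
an interior point, then $|\nabla\varphi(t,x)|=\omega'$ and
$\Delta\varphi(t,x)\le-M(\omega')^2$. By \eqref{5-01},
$\partial_t\varphi(t,x)\ge0$. The last inequality is trivial if $x$ is
an end point. Likewise $\partial_t\varphi(t,y)\le0$. This is a
contradiction, and the first claim follows.

The function $z=\nabla\varphi$, extended by even reflections, solves
\begin{equation*}
\partial_tz\,+\,\nabla\big(D(v)\nabla z+b\,z\big)\,=\,0
\end{equation*}
on a circle, with $|b|\le K\max|\sigma'|$, see Lemma \ref{lA2}. It is
non-negative at time $T$, hence at all earlier times, and
$\int_0^1z_t\,dx=\mu(\beta)-\mu(\alpha)$. The remaining claims are the
Harnack inequality and the H\"older estimate.
\end{proof}

Let $\Vert w\Vert_*$ be the supremum of $\<g,w\>$ over the functions
$g$ which vanish at $0$ and $1$ and have $C^{1+\theta}$ norm at most
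$1$. Then $\Vert w\Vert_*\le C\Vert w\Vert_{-1}$. As these functions
$g$ form a compact subset of $H^1_0$, bounded subsets of $H^{-1}$ are
precompact for $\Vert\cdot\Vert_*$.

\begin{proposition}
\label{p01}
For $T\ge1$ and $\gamma\in\mc M$, the infimum $V_T(\gamma)$ is
attained at a history $(v,\nabla\varphi)$, where $\varphi$ is as in
Lemma \ref{l05} with $g=\bar\varphi$. Moreover,
$|R_T(\gamma)-R_T(\gamma')|\le C\Vert\gamma-\gamma'\Vert_*$, and the
same bound holds for $R$. Finally, $|R-R_T|\le C/T$ for $T\ge C$.
\end{proposition}

\begin{proof}
Fix $K'\ge K$ and minimize $J_{\bar\varphi}(\gamma,E)$ over
$|E|\le K'$. Along a minimizing sequence we may assume that the fields
converge weakly$^*$. The densities then converge in $L^2$ by Lemma
\ref{lA1}, and $\mc C$ is convex in $E$. So there is a minimizer.
Since $\sigma(v)>0$ for $t>0$, Lemma \ref{l04}(a) shows that $E$ is
the truncation of $\nabla\varphi$. By Lemma \ref{l05}, $|E|\le K$.
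Hence the minimum, denoted by $R^b_T(\gamma)$, does not depend on
$K'$.

Use the optimal field of $\gamma$ as a competitor for $\gamma'$. By
Lemma \ref{l04}(b), $R^b_T$ is Lipschitz along segments of $\mc M$,
and its derivative in the direction $w$ is almost everywhere at most
$-\<\varphi_0-\bar\varphi,w\>\le C\Vert w\Vert_*$. This gives the
Lipschitz bound for $R^b_T$. By this continuity, \eqref{4-02} and
Lemma \ref{l01}, $R_T=R^b_T$.

As $R_T(\bar\rho)=0$, we have $V_T\le C$. By Lemma \ref{l03}, a
minimizer of $V_T(\gamma)$ satisfies
$\Vert v_t-\bar\rho\Vert^2_{H^1}\le C/T$ at some time $t\le T$. It can
be joined from there to $\bar\rho$ at cost $C/T$. Thus
$V\le V_T+C/T$. Conversely, take a history which ends at $\bar\rho$
and is almost optimal for $V(\gamma)$, and let it wait at $\bar\rho$
afterwards. The same argument on $[0,T-1]$ gives $V_T\le V+C/T$. The
Lipschitz bound for $R$ follows by letting $T\to\infty$.
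\end{proof}

\begin{proof}[Proof of Theorem \ref{t01}]
The proof has three steps.

\smallskip\noindent{\it Step 1: Existence.} Let $(v^T,\varphi^T)$ be
the minimizers of Proposition \ref{p01}. For $t\le T-1$,
\begin{equation*}
R_T(\gamma)\;=\;\int_0^t\mc C(v^T_s,\nabla\varphi^T_s)\,ds
\,+\,R_{T-t}(v^T_t)\;.
\end{equation*}
By Lemmata \ref{l05}, \ref{lA1} and \ref{lA2}, along a subsequence
$v^T$ and $\nabla\varphi^T$ converge locally uniformly, and
$\Delta\varphi^T$ converges weakly in $L^2_{\rm loc}$. By Proposition
\ref{p01} and \eqref{4-02}, the limit $(v,\nabla\varphi)$ is an
optimal history. It satisfies \eqref{2-03} and the bounds of the
theorem, and each $\varphi_t$ has modulus $\omega$. Call an optimal
history with these properties \emph{regular}.

\smallskip\noindent{\it Step 2: Regular histories satisfy
\eqref{2-04}.} Constants in this step may depend on $\gamma$, $w$ and
$\mf m$. On $[0,1]^2$, $v$ takes values in a compact subset of
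$(0,1)$. Let $Y=\epsilon\,(1-t)\int_0^xw$ and $y=\nabla Y$. Consider
the history of $\gamma+\epsilon w$ on $[0,1]$ with density $v+y$ and
current $j+\partial_tY$. It ends at $v_1$, and its field $E'$
satisfies $|E'-\nabla\varphi|\le C|\epsilon|(1+|\nabla v|)$. By
\eqref{4-01} with $G=\varphi$, its cost exceeds the one of $v$ by
\begin{gather*}
\mc F(\gamma+\epsilon w,\varphi_0)-\mc F(\gamma,\varphi_0)
\,+\,\iint\sigma(v+y)\,(E'-\nabla\varphi)^2 \\
-\,\iint\Big\{[\sigma(v+y)-\sigma(v)](\nabla\varphi)^2
+[P(v+y)-P(v)]\,\Delta\varphi+y\,\partial_t\varphi\Big\}\;.
\end{gather*}
By \eqref{2-03}, the terms of first order in the last integral cancel.
Both integrals are therefore $O(\epsilon^2)$, and \eqref{2-04} follows
from \eqref{2-02}.

Equivalently,
$R(\gamma+\epsilon w)\le R(\gamma)-\epsilon\<\varphi_0-\bar\varphi,w\>
+O(\epsilon^2)$. For each $\delta>0$, every element of the unit ball
of $H^{-1}$ is within $\Vert\cdot\Vert_*$-distance $\delta$ of one of
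finitely many functions in $C^\infty_c((0,1))$. Since $R$ and
$\<\varphi_0-\bar\varphi,\cdot\,\>$ are Lipschitz for this norm,
\begin{equation}
\label{5-02}
R(\gamma')\;\le\;R(\gamma)-\<\varphi_0-\bar\varphi,\gamma'-\gamma\>
+o\big(\Vert\gamma'-\gamma\Vert_{-1}\big)\;,\qquad\gamma'\in\mc M\;.
\end{equation}

\smallskip\noindent{\it Step 3: Every optimal history is regular.} Let
$(v,E)$ be optimal and fix $T$. As $v_T\in\mc P$, it has a regular
optimal history. Let $g$ be the initial value of its auxiliary
function. Let $v^\epsilon$ be the density of the history of $\gamma$
with field $E+\epsilon\tilde E$. By \eqref{A-01},
$\Vert v^\epsilon_T-v_T\Vert_{-1}=O(|\epsilon|)$. By \eqref{2-02},
\eqref{4-02}, the optimality of $(v,E)$, and \eqref{5-02} at $v_T$,
\begin{equation*}
0\;\le\;J_g(\gamma,E+\epsilon\tilde E)-J_g(\gamma,E)+o(|\epsilon|)\;.
\end{equation*}
By Lemma \ref{l04}(a), $E=\nabla\varphi$ on $[0,T]$, where $\varphi$
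is the adjoint state. Lemma \ref{l05} applies with
$K'=K+\Vert E\Vert_\infty$. Since $T$ is arbitrary, the history is
regular.
\end{proof}

We close the section with three consequences. The first one is the
Hamilton-Jacobi equation.

\begin{lemma}
\label{l06}
If $\gamma\in\mc P$ is smooth and $(v,\varphi)$ is an optimal history
of $\gamma$, then \eqref{3-01} holds with $\varphi_0$ in place of
$\varphi$.
\end{lemma}

\begin{proof}
Run the piece $[0,\tau]$ of the history at speed $\lambda$. Its cost
becomes $\int_0^\tau\!\int[\lambda j+\nabla P(v)]^2/4\lambda\sigma(v)$.
By \eqref{2-02}, this is minimal at $\lambda=1$. Therefore
\begin{equation*}
0\;=\;\int_0^\tau\!\!\int_0^1\frac{j^2-[\nabla P(v)]^2}{4\,\sigma(v)}
\;=\;\int_0^\tau\!\!\int_0^1\big\{\sigma(v)(\nabla\varphi)^2
-\nabla P(v)\nabla\varphi\big\}\;.
\end{equation*}
By (A2) in the appendix, $\nabla v$ is continuous up to $t=0$. Divide
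by $\tau$ and let $\tau\to0$.
\end{proof}

\begin{lemma}
\label{l07}
Let $\mf m_n\to\mf m$ boundedly. Let $\gamma_n\in\mc P$ be bounded in
a H\"older norm and converge uniformly to $\gamma\in\mc P$. Let
$(v^n,E^n)$ be histories of $\gamma_n$ for $\mf m_n$ on $[0,1]$, with
$|E^n|\le K$ and
\begin{equation*}
A^n_1(v^n,E^n)+V^n(v^n_1)\;\le\;V^n(\gamma_n)+o(1)\;.
\end{equation*}
Then, along a subsequence, $v^n\to v$ uniformly and $E^n\to E$
weakly$^*$, where $(v,E)$ is the restriction of an optimal history of
$\gamma$ for $\mf m$. If the $(v^n,E^n)$ are restrictions of optimal
histories, then $E^n\to E$ uniformly.
\end{lemma}

\begin{proof}
Note that $\nabla\bar\varphi^n\to\nabla\bar\varphi$ uniformly and
$\Delta\bar\varphi^n\to\Delta\bar\varphi$ weakly$^*$. By Lemma
\ref{lA1}, $\int_0^T\mc C^n$ converges for a fixed bounded field, and
is lower semicontinuous along weakly$^*$ convergent fields. Thus
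$R^n_T\to R_T$ on $\mc M$. By Proposition \ref{p01}, $R^n\to R$
pointwise, and the $R^n$ are equi-Lipschitz.

Lemma \ref{lA1} provides the subsequence. By \eqref{4-02} and the
preceding remarks, $\int_0^1\mc C(v_t,E_t)\,dt+R(v_1)\le R(\gamma)$.
So \eqref{2-02} is an equality at time $1$, and hence at all earlier
times. Continue $(v,E)$ by an optimal history of $v_1$. The last
assertion follows from the H\"older bound of Theorem \ref{t01}.
\end{proof}

In particular, if $\mf m$ has no transition, then
$\Phi(\gamma)=\nabla\varphi_0$ is well defined on $\mc P$. On subsets
of $\mc P$ which are bounded in a H\"older norm, $\Phi$ is continuous
for the uniform norms.

\begin{remark}
\label{rm2}
Let $J\subset(0,1)$ be a compact interval, and let $Q'$ be a rectangle
$[0,\tau']\times J'$ with $\tau'<\tau$ and $J'$ interior to $J$.
Consider optimal histories of $\Lambda$-bounded lattice gases, whose
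initial profiles are bounded in $C^3([0,1])$. Suppose that on the
range of $v$ over $[0,\tau]\times J$ the coefficients and their first
derivatives agree with those of a fixed lattice gas. Then $\varphi$
and $v$ are bounded in $C^{2+\theta'}(Q')$ for some $\theta'>0$.
Indeed, $v$ and $\nabla\varphi$ are bounded in a H\"older norm, so
(A3) applies to the backward equation \eqref{2-03}. By (A2), $\nabla v$
is bounded in a H\"older norm. Then (A3) applies to
\begin{equation}
\label{5-03}
\partial_tv\;=\;D(v)\Delta v+D'(v)(\nabla v)^2
-2\sigma'(v)\nabla v\,\nabla\varphi-2\sigma(v)\Delta\varphi\;.
\end{equation}
\end{remark}

\section{Singularities of the quasi-potential}
\label{sec5}

\subsection{A criterion}

The next result derives a transition from a gap in the values of an
order parameter. The argument is modelled on the proof of Kneser's
theorem on the connectedness of the set of solutions of an ordinary
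differential equation \cite{Ha}. For a compact rectangle
$U\subset[0,1]^2$, let $m(v)=\max_Uv$.

\begin{proposition}
\label{p02}
Let $\mf m$ be a lattice gas, $r_*\in(0,1)$, and
$\gamma_s=(1-s)\gamma_0+s\gamma_1$, $0\le s\le1$, with $\gamma_0$,
$\gamma_1\in\mc P$. Assume that
\begin{itemize}
\item[(a)] every optimal history of $\gamma_0$ has $m(v)<r_*$;
\item[(b)] every optimal history of $\gamma_1$ has $m(v)>r_*$;
\item[(c)] no optimal history of any $\gamma_s$ has $m(v)=r_*$.
\end{itemize}
Then every lattice gas in a $C^1$-neighborhood of $\mf m$ has a
Lagrangian phase transition.
\end{proposition}

\begin{proof}
Otherwise, there are lattice gases $\mf m_n$ without transitions which
converge to $\mf m$ in $C^1$. Let $\Phi_n$ be the corresponding maps,
defined after Lemma \ref{l07}, and let $\tau=1/n$. For each $s$,
construct a history $v^{n,s}$ of $\gamma_s$ for $\mf m_n$ on $[0,1]$
by using the field $\Phi_n(v^{n,s}_{k\tau})$ on the interval
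$[k\tau,(k+1)\tau)$. These fields are bounded by $K$. By Lemma
\ref{lA1}, the functions $v^{n,s}$ are bounded in a H\"older norm. By
induction on $k$ and the continuity of $\Phi_n$, the map
$s\mapsto v^{n,s}$ is continuous for the uniform norm.

These histories are almost optimal. Consider one step, starting from a
profile $\gamma$. Let $(v,\varphi)$ be an optimal history of $\gamma$,
and let $\hat v$ be the density driven by the frozen field
$\nabla\varphi_0$. By Theorem \ref{t01}, the two fields differ by at
most $C\tau^{\theta/2}$ on $[0,\tau]$. By \eqref{A-01},
\begin{equation*}
\Vert\hat v_\tau-v_\tau\Vert_{-1}\,+\,
\int_0^\tau\Vert\hat v_t-v_t\Vert_2\,dt\;\le\;C\,\tau^{1+\theta/2}\;.
\end{equation*}
Since $\mc C^n$ and $R^n$ are Lipschitz,
\begin{equation*}
\int_0^\tau\mc C^n(\hat v_t,\nabla\varphi_0)\,dt+R^n(\hat v_\tau)
\;\le\;R^n(\gamma)+C\,\tau^{1+\theta/2}\;.
\end{equation*}
Sum over the $n$ steps and use \eqref{4-02}. The hypothesis of Lemma
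\ref{l07} holds with an error $Cn^{-\theta/2}$, uniformly in $s$.

By that lemma and (a), (b), we have $m(v^{n,0})<r_*<m(v^{n,1})$ for
large $n$. By continuity, $m(v^{n,s_n})=r_*$ for some $s_n$. A limit
point of $v^{n,s_n}$ is an optimal history which contradicts (c).
\end{proof}

\subsection{A slowly sinking plateau}

In this subsection and in the next one, $\mf m=(D,\sigma)$ is a fixed
lattice gas without transitions. By Lemma \ref{l07} and Remark
\ref{rm2}, $\Delta\varphi_0(x)$ is jointly continuous in $x\in(0,1)$
and in $\gamma$, when $\gamma$ varies in a subset of $\mc P$ bounded
in $C^3$ and endowed with the uniform norm.

\begin{lemma}
\label{l08}
There exist $0<r_-\le r_+<1$ with the following property. For each
$\epsilon>0$, there are $r\in[r_-,r_+]$, $x_0\in(0,1)$ and a smooth
$\gamma\in\mc P$, equal to $r$ near $x_0$, such that
$0<\Delta\varphi_0(x_0)<\epsilon$.
\end{lemma}

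\begin{proof}
Let $\gamma\in\mc P$ be smooth, equal to $r$ on $[\delta,1-\delta]$
and monotone on each of the two remaining intervals. Write
$\psi=\nabla\varphi_0$. Recall that $c_0\le\psi\le K$ and that the
H\"older norm of $\psi$ is bounded independently of $\gamma$. By Lemma
\ref{l06},
\begin{equation*}
[P(r)-P(\alpha)]\,\psi(\delta)\,+\,[P(\beta)-P(r)]\,\psi(1-\delta)
\;=\;O\big(\sigma(r)+\delta^\theta\big)\;.
\end{equation*}
Equivalently,
\begin{equation*}
[P(r)-P(\beta)]\,[\psi(1-\delta)-\psi(\delta)]\;=\;
[P(\beta)-P(\alpha)]\,\psi(\delta)\,+\,O\big(\sigma(r)+\delta^\theta\big)\;.
\end{equation*}
Fix $\delta$ small, $r_-<\alpha$ close to $0$ and $r_+>\beta$ close to
$1$, so that the right-hand side is positive for $r=r_\pm$. By the
mean value theorem, $\Delta\varphi_0$ takes a positive value in
$(\delta,1-\delta)$ for $r=r_+$, and a negative one for $r=r_-$.

Interpolate linearly between these two profiles. The result is a
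family of profiles, equal to $r$ on $[\delta,1-\delta]$, for
$r_-\le r\le r_+$. The function $(r,x)\mapsto\Delta\varphi_0(x)$ is
continuous on $[r_-,r_+]\times(\delta,1-\delta)$ and takes both signs.
It therefore takes all small positive values.
\end{proof}

\subsection{Nucleation of a droplet}

\begin{proof}[Proof of Theorem \ref{t02}]
We construct the perturbation and check the hypotheses of Proposition
\ref{p02}.

\smallskip\noindent{\it The constants.} Let $c_0$, $K$ be the
constants of Theorem \ref{t01} for $\mf m$, and let $r_\pm$ be given
by Lemma \ref{l08}. Let $\sigma_0$ be the minimum of $\sigma$ on
$[r_-,r_+]$, and
\begin{equation*}
\mc K\;=\;\big[\,r_-/2\,,\,(1+r_+)/2\,\big]\times[-1,1]\times
\big\{\,|j|\le2K\max\sigma+1\,\big\}\;.
\end{equation*}
Fix $Z\in C^\infty_c((0,1)\times(-1,1))$ such that $\nabla Z\ge1$ on a
set of measure $1$. For $x_0\in(0,1)$ and $h$, $\ell$ small, set
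\begin{equation*}
Y(t,x)\,=\,h\,\ell\;Z\Big(\frac{t}{\ell^2}\,,\,\frac{x-x_0}{\ell}\Big)\;,
\qquad y\,=\,\nabla Y\;.
\end{equation*}
These functions are supported in the box
$B=[0,\ell^2]\times[x_0-\ell,x_0+\ell]$, and
$|y|+|\nabla y|+|\partial_tY|\le Ch/\ell$. The Hessian of $\mc L$ is
bounded on the convex set $\mc K$. By Taylor's formula, there is a
constant $C_1$, depending only on $\mf m$, $r_\pm$ and $Z$, such that
\begin{equation}
\label{6-01}
\iint_B\big\{\mc L(v+y,\nabla v+\nabla y,j+\partial_tY)
-\mc L(v,\nabla v,j)\big\}\;\le\;C_1\,h^2\,\ell
\end{equation}
whenever the arguments lie in $\mc K$ and the first variation in the
direction $Y$ vanishes. Put
\begin{equation*}
\lambda\;=\;\frac{\eta\,\sigma_0\,c_0^2}{32\,C_1}\;\cdot
\end{equation*}

\smallskip\noindent{\it The profiles.} Take $\gamma$, $r$, $x_0$ from
Lemma \ref{l08}, with
$0<2\sigma(r)\Delta\varphi_0(x_0)<\lambda/8$. Let
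$w\in C^\infty_c((0,1))$ be equal to $1$ near $x_0$ and supported
where $\gamma=r$. For small $\delta>0$, set
\begin{equation*}
\gamma_s(x)\;=\;\gamma(x)\,-\,\delta\,w(x)\,\big\{(x-x_0)^2+1-s\big\}\;,
\qquad 0\le s\le1\;.
\end{equation*}
By \eqref{5-03}, every optimal history of $\gamma_s$ satisfies
$\partial_tv(0,x_0)=-2\delta D-2\sigma\Delta\varphi_0(x_0)$, the
coefficients being evaluated at $\gamma_s(x_0)$. By the continuity of
$\Delta\varphi_0$, we may fix $\delta<\lambda/8$ so that this quantity
lies in a compact subset of $(-\lambda/4,0)$, for all $s$. By Remark
\ref{rm2}, there is a rectangle
$U=[0,\tau]\times[x_0-\tau,x_0+\tau]$, with $w=1$ on its base, such
that
\begin{equation}
\label{6-02}
-\,\lambda/4\;<\;\partial_tv\;<\;0\qquad\text{on }U
\end{equation}
for all $s$ and all optimal histories of $\gamma_s$. For these
histories, $m(v)=r-(1-s)\delta$, and the maximum is attained only at
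$(0,x_0)$.

\smallskip\noindent{\it The perturbation.} Let $\ell=1/n$ and
$h=\lambda\ell^2$. Let $a_n$ be smooth, with $0\le a_n'\le\eta$ and
\begin{equation*}
a_n=1\;\text{ on }\;[0,r+h/4]\;,\qquad
a_n=1+\eta h/8\;\text{ on }\;[r+h/2,1]\;.
\end{equation*}
The lattice gases $\mf m_n=(a_n^\iota D,a_n\sigma)$ converge boundedly
to $\mf m$. Denote their Lagrangians by $\mc L_n$. We claim that, for
large $n$, $\mf m_n$ satisfies the hypotheses of Proposition
\ref{p02} with $r_*=r+h/4$. This will prove the theorem.

Hypothesis (a) holds for large $n$ by Lemma \ref{l07}, because the
optimal histories of $\gamma_0$ for $\mf m$ have $m(v)=r-\delta$. The
other two rest on the following claim.

\smallskip\noindent{\it Claim.} Let $(v^n,\varphi^n)$ be optimal
histories of $\gamma_{s_n}$ for $\mf m_n$, with $m(v^n)\le r+h/4$.
Along a subsequence, they converge uniformly on $[0,1]^2$ to an
optimal history $(v,\varphi)$ of some $\gamma_s$ for $\mf m$. The
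convergence holds in $C^{1,2}$ on a fixed rectangle
$U'=[0,\tau']\times[x_0-\tau',x_0+\tau']$. In particular, for large
$n$, $-\lambda/4<\partial_tv^n<0$ on $U'$.

\smallskip
Indeed, the first assertion is Lemma \ref{l07}. On the range of $v^n$
over $U$, the coefficients of $\mf m_n$ and their derivatives agree
with those of $\mf m$. The second assertion thus follows from Remark
\ref{rm2}, and the third one from \eqref{6-02}.

\smallskip\noindent{\it Hypothesis {\rm (c)}.} Suppose that
$m(v^n)=r+h/4$ along a sequence as in the Claim. The limit has
$m(v)=r$, so the points where $v^n$ attains its maximum over $U$
converge to $(0,x_0)$. They eventually belong to $U'$. On $U'$,
however, $v^n\le\gamma_{s_n}\le r$. This is a contradiction.

\smallskip\noindent{\it Hypothesis {\rm (b)}.} Suppose that
$m(v^n)\le r+h/4$ along a sequence of optimal histories of $\gamma_1$.
Denote their currents by $j^n$. By the Claim, for large $n$,
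\begin{equation}
\label{6-03}
r\,-\,\frac h2\;\le\;r\,-\,\Big(\delta+\frac\lambda4\Big)\,\ell^2
\;\le\;v^n\;\le\;r\qquad\text{on }B\;.
\end{equation}
Moreover, uniformly on $B$, $\nabla v^n\to0$ and
$j^n\to-2\sigma(r)\psi$, where
$\psi=\nabla\varphi(0,x_0)\in[c_0,K]$.

For any $\kappa\in[-1,1]$, the density $v^n+\kappa y$ and the current
$j^n+\kappa\,\partial_tY$ define a history of $\gamma_1$ which
coincides with the original one outside $B$. By \eqref{2-02}, its cost
on $[0,1]$ is not smaller than that of $v^n$. For small $|\kappa|$ the
density stays below $r+h/4$ on $B$, where $\mc L_n=\mc L$. Hence the
first variation of $\iint_B\mc L$ in the direction $Y$ vanishes. As
$h/\ell\to0$, \eqref{6-01} applies for large $n$.

Take now $\kappa=1$. At the arguments
$(v^n+y,\nabla v^n+\nabla y,j^n+\partial_tY)$, which converge
uniformly on $B$ to $(r,0,-2\sigma(r)\psi)$, we have, for both values
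of $\iota$,
\begin{equation*}
\mc L_n-\mc L\;=\;-\,(a_n-1)\,\big[\,\sigma(r)\,\psi^2+o(1)\,\big]
\;\le\;-\,\tfrac12\,(a_n-1)\,\sigma_0\,c_0^2\;.
\end{equation*}
By \eqref{6-03}, $v^n+y\ge r+h/2$ on a subset of $B$ of measure
$\ell^3$, and on this subset $a_n-1=\eta h/8$. By \eqref{6-01}, the
cost of the new history minus that of $v^n$ is at most
\begin{equation*}
C_1\,h^2\,\ell\,-\,\frac{\eta\,\sigma_0\,c_0^2}{16}\,h\,\ell^3
\;=\;-\,\frac{\eta\,\sigma_0\,c_0^2}{32}\,h\,\ell^3\;<\;0\;.
\end{equation*}
This contradicts the optimality of $v^n$. Thus (b) holds for large
$n$, and the proof is complete.
\end{proof}

\subsection{Exclusion processes}

We use the following result of \cite{DLS2002, BDGJL2003}. For $D=1$
and $\sigma(\rho)=\rho(1-\rho)$,
\begin{equation}
\label{6-04}
V(\gamma)\;=\;\max_F\int_0^1\Big\{\gamma\log\frac\gamma F
+(1-\gamma)\log\frac{1-\gamma}{1-F}
+\log\frac{\nabla F}{\beta-\alpha}\Big\}\,dx\;,
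\end{equation}
where $F$ runs over the $C^1$ functions with $\nabla F>0$,
$F(0)=\alpha$ and $F(1)=\beta$. For continuous $\gamma$, the maximizer
is of class $C^2$ and solves
$\Delta F=(\gamma-F)(\nabla F)^2/\sigma(F)$.

\begin{proof}[Proof of Corollary \ref{t03}]
By Remark \ref{rm1}, the simple exclusion process has no transition.
Keeping the maximizer $F$ fixed in \eqref{6-04} gives a lower bound
for $V(\gamma+\epsilon w)$ with slope $\<\mu(\gamma)-\mu(F),w\>$.
Comparing it with \eqref{2-04} gives $\varphi_0=\mu(F)$. Therefore
\eqref{3-02} holds.

Fix $r\in(1-\beta,1-\alpha)$ with $r\ne1/2$, and a smooth
$\gamma\in\mc P$ equal to $r$ on $[\delta,1-\delta]$. Since
$0<\nabla F\le K$, the function $r+F-1$ changes sign in
$(\delta,1-\delta)$ if $\delta$ is small. By \eqref{3-02}, Lemma
\ref{l08} holds with $r_-=r_+=r$.

Apply the proof of Theorem \ref{t02} with $\iota=1$ and with a number
$\eta'<\min\{\eta/2,|1-2r|\}$ in place of $\eta$. The derivative of
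the resulting function $a$ is at most $\eta'$, and it is supported in
an interval around $r$ which may be taken arbitrarily short. Hence the
derivative of $\rho(1-\rho)a(\rho)$ vanishes in $[0,1]$ only at $1/2$,
where the second derivative is negative. Approximate $a$ in $C^2$ by a
polynomial $D$ with $1<D<1+\eta$. If the approximation is close
enough, $(D,\rho(1-\rho)D)$ has a transition, and its mobility has
only one critical point, a maximum.

It remains to realize these coefficients. We use the Bernstein rates
of Nahum \cite{Na}. Write
$D(\rho)=\sum_{k=0}^nd_k\binom nk\rho^k(1-\rho)^{n-k}$. As
$d_k=D(k/n)+O(1/n)$ uniformly in $k$, all $d_k$ belong to $[1,1+\eta]$
for large $n$. For a configuration $\xi\in\{0,1\}^{\bb Z}$, exchange
$\xi_x$ and $\xi_{x+1}$ at rate
\begin{equation*}
c_{x,x+1}(\xi)\;=\;\frac1{n+1}\sum_Wd_{k(W)}\;.
\end{equation*}
Here $W$ runs over the $n+1$ intervals of $n+2$ sites which contain
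$x$ and $x+1$, and $k(W)$ is the number of particles in
$W\setminus\{x,x+1\}$. This rate lies in $[1,1+\eta]$ and does not
depend on $\xi_x$, $\xi_{x+1}$. So the Bernoulli measures are
reversible, and $E_\rho[c]=D(\rho)$.

If $\xi_x\ne\xi_{x+1}$, then $k(W)$ is the number of particles in $W$
minus one. Hence, up to discrete gradients, the current
$c_{0,1}(\xi_0-\xi_1)$ equals $(n+1)^{-1}d_{N-1}(\xi_0-\xi_{n+1})$,
where $N=\xi_0+\dots+\xi_{n+1}$ and $d_{-1}=d_{n+1}=0$. This is the
difference between the values of $(n+1)^{-1}\sum_{0\le i<k}d_i$ at
$k=\xi_0+\dots+\xi_n$ and at $k=\xi_1+\dots+\xi_{n+1}$. The process is
therefore of gradient type.
\end{proof}

\appendix

\section{Parabolic equations}
\label{secA}

We use three classical facts. In all of them,
$\Lambda^{-1}\le p\le\Lambda$, and the constants depend only on the
bounds and norms of the data.

\begin{itemize}
\item[(A1)] Let $z$ be a weak solution of
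$\partial_tz=\nabla(p\nabla z+bz+g)$, with $p$, $b$, $g$ bounded and
measurable. Then $z$ is locally bounded and H\"older continuous. The
estimate extends to the lateral boundary if the Dirichlet data are
constant. It extends to the initial time if the initial datum is
H\"older continuous and matches the boundary values \cite[Chapter III,
\S\S 7, 8, 10]{LSU}. If $g=0$, non-negative data give a non-negative
solution, and non-negative solutions satisfy the Harnack inequality
\cite{AS}.

\item[(A2)] If, moreover, $p$, $b$, $g$ are H\"older continuous, and
the initial datum is of class $C^2$ and matches the constant boundary
values, then $\nabla z$ is H\"older continuous up to the parabolic
boundary \cite[Theorem 4.8]{Li}.

\item[(A3)] Strong solutions of $\partial_tz=p\Delta z+g$, with $p$
and $g$ H\"older continuous, satisfy interior $C^{2+\theta}$
estimates. Away from the lateral boundary, these hold up to the
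initial time if the initial datum is of class $C^3$ \cite[Chapter III,
\S 12 and Chapter IV, \S 10]{LSU}.
\end{itemize}

\begin{lemma}
\label{lA1}
Let $\gamma\in\mc M$ and $|E|\le K'$. There is a unique history
$(v,E)$ of $\gamma$. For $t>0$, $v$ is locally H\"older continuous and
$0<v<1$. If $\gamma\in\mc P$, then $v_t\in\mc P$ for all $t$, and $v$
has a H\"older norm on $[0,\infty)\times[0,1]$ bounded in terms of
$\Lambda$, $K'$ and a H\"older norm of $\gamma$. If $(v',E')$ is
another history of $\gamma$ with $|E'|\le K'$, then, for $\tau\le T$,
\begin{equation}
\label{A-01}
\Vert v_\tau-v'_\tau\Vert_{-1}^2\,+\,
\int_0^\tau\Vert v_t-v'_t\Vert_2^2\,dt\;\le\;
C\,\tau^2\,\Vert E-E'\Vert_\infty^2\;,
\end{equation}
with $C=C(\Lambda,K',T)$. Finally, suppose that $\gamma_n\to\gamma$ in
$L^2$, that $E^n\to E$ weakly$^*$ with $|E^n|\le K'$, and that
$\mf m_n\to\mf m$ boundedly. Then $v^n\to v$ in $L^2$.
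\end{lemma}

\begin{proof}
Extend $\sigma$ by $0$ and $D$ by constants outside $[0,1]$. A weak
solution of \eqref{2-01} exists by Schauder's fixed point theorem.
Testing with $(v-1)^+$ and $v^-$ shows that $0\le v\le1$. Testing with
$\mu_\epsilon(v)-\mu_\epsilon(\bar\rho)$, where
$\mu'_\epsilon=D/(\sigma+\epsilon)$, bounds the energy.

The H\"older estimates follow from (A1). Since $\sigma(v)/v$ and
$\sigma(v)/(1-v)$ are bounded, $v$ and $1-v$ solve equations as in
(A1) with $g=0$. They are positive near the lateral boundary, hence
everywhere for $t>0$ by the Harnack inequality.

For two solutions, let $w=v-v'$ and test with $(-\Delta)^{-1}w$, with
Dirichlet conditions. This gives
\begin{equation*}
\frac12\,\frac d{dt}\Vert w\Vert_{-1}^2\,+\,\frac1\Lambda\,\Vert w\Vert_2^2
\;\le\;C\,\big(\Vert w\Vert_2+\Vert E-E'\Vert_\infty\big)\,
\Vert w\Vert_{-1}\;.
\end{equation*}
Gronwall's lemma yields uniqueness and \eqref{A-01}. For the last
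claim, $v^n$ is bounded in $L^2(0,T;H^1)$ and $\partial_tv^n$ in
$L^2(0,T;H^{-1})$. So $v^n$ is precompact in $L^2$, and every limit
point solves \eqref{2-01}.
\end{proof}

\begin{lemma}
\label{lA2}
Let $p$, $b$, $k$ be bounded and measurable, with
$\Lambda^{-1}\le p\le\Lambda$. Let $g\in H^1$ have boundary values
$\mu(\alpha)$, $\mu(\beta)$. The problem
\begin{equation*}
\partial_tG+p\,\Delta G+b\,\nabla G\,=\,k\;,\qquad G_T=g\;,
\end{equation*}
has a unique solution in $\mc W_T$. Its norms in $\mc W_T$ and in
$C([0,T];H^1)$ are bounded in terms of $T$, $\Lambda$, the bounds on
$b$ and $k$, and $\Vert g\Vert_{H^1}$. If $p$, $b$, $k$ converge in
measure while keeping their bounds, then $G$ converges in
$C([0,T];H^1)$. The even, $2$-periodic extension $z$ of $\nabla G$ is a
weak solution of
\begin{equation*}
\partial_tz\,+\,\nabla\big(p\nabla z+bz-k\big)\,=\,0\;,
\end{equation*}
where $p$ is extended evenly and $b$, $k$ oddly. In particular,
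$\nabla G$ is locally H\"older continuous on $[0,T)\times[0,1]$.
\end{lemma}

\begin{proof}
Multiply the equation by $\Delta G$. As $\partial_tG$ vanishes at the
boundary,
\begin{equation*}
-\,\frac12\,\frac d{dt}\Vert\nabla G\Vert_2^2\,+\,\<p,(\Delta G)^2\>
\;=\;\<\,k-b\nabla G\,,\,\Delta G\,\>\;.
\end{equation*}
By Gronwall's lemma, the norms of $G$ are bounded in terms of
$\Vert\nabla g\Vert_2$ and $\Vert k\Vert_{L^2}$. Existence and
uniqueness follow by the method of continuity. The difference of two
solutions solves an equation of the same kind. Its source tends to $0$
in $L^2$ by dominated convergence, which proves the stability.
Finally, subtract from $G$ the affine function with the same boundary
values, extend the difference by odd reflections, and differentiate
the equation in $x$. The last assertion follows from (A1), with time
reversed.
\end{proof}

\end{document}
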